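# Modules over exceptional Dedekind-like rings.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider local Dedekind-like rings whose normalisation induces a quadratic extension of residue fields, with no hypothesis on separability, completeness or characteristic. We prove that every complex of finitely generated projective modules is, up to homotopy and in a unique way, a direct sum of string and band complexes. This classifies the finitely generated modules. The inseparable case is the one exception left open in the tame–wild dichotomy of Klingler and Levy for commutative noetherian rings, so our result completes that dichotomy. The proof uses functorial filtrations. Galois conjugation is replaced by an involution built from a derivation, and the filtrations are refined one letter at a time.

## 1. Introduction.

Steinitz described the finitely generated modules over a Dedekind domain. It is a basic problem to decide which commutative noetherian rings admit a description of this kind. Drozd [6] found the boundary for algebras over an algebraically closed field. There the main tame example is the node $k[[x,y]]/(xy)$, whose modules of finite length had been classified by Gelfand and Ponomarev [7].

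Klingler and Levy [9, 10, 11] took up the general problem. A noetherian local ring $(\Lambda,\mathfrak m,k)$ is *Dedekind-like* if it is reduced of dimension one, its normalisation $\Gamma$ is generated by two elements as a $\Lambda$-module, and $\mathfrak m$ is the Jacobson radical of $\Gamma$. The algebra $\Gamma/\mathfrak m$ is then $k$, or $k\times k$, or a quadratic field extension $F$ of $k$. Accordingly $\Lambda$ is a discrete valuation ring, is *split*, or is *unsplit*. Klingler and Levy showed that, apart from a small class of artinian rings, an indecomposable ring is wild unless it is a homomorphic image of a ring which is locally Dedekind-like. They classified the modules over the remaining rings, "with a possible exception involving characteristic 2" [9].

The exception comes from the unsplit rings for which $F/k$ is inseparable. These are called *exceptional*, and to our knowledge their representation type has remained open. An example is $k[[x,y]]/(y^2-ax^2)$, where $k$ has characteristic $2$ and $a\in k$ is not a square. Extension of scalars does not help here, since over $k(\sqrt a)$ this ring becomes $k(\sqrt a)[[x,z]]/(z^2)$, which is wild. There are also exceptional rings containing no field, such as the preimage of $\mathbb F_2(t^2)$ in $\mathbb Z[t]_{(2)}$.

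The method of [7], now known as functorial filtrations, was extended to words with special letters by Crawley-Boevey [5]. Bennett-Tennenhaus and Crawley-Boevey [3] gave a semilinear version, in which scalars are twisted by automorphisms. In another direction, Burban and Drozd [4] classified complexes over nodal algebras by passing to the normalisation, and Bennett-Tennenhaus [1] developed functorial filtrations for homotopy categories.

Functorial filtrations are also used in the treatment of $\Sigma$-pure-injective complexes over gentle algebras in [2]. There, a homotopically minimal complex is filtered by subspaces attached to words, and each word is read as a positive-primitive (pp) formula. A chain condition then reduces infinite words to finite ones. Following [2], we apply functorial filtrations to minimal complexes, here over an unsplit ring.

One change is essential. An inseparable extension has no Galois conjugation, so we use an involution built from a derivation, as in Jacobson–Cartier descent. (For derivations in the representation theory of bimodules, see Ringel [13].) This involution does not preserve $F$-subspaces, so the usual subspaces attached to words need not be $F$-subspaces. We therefore pass to the associated graded space after every letter, where the offending terms disappear. The iteration is in the spirit of the self-reproducing matrix problems of Nazarova and Roiter [12].

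String and band complexes are defined explicitly in §3. Our main result is the following.

**Theorem 1.1.** *Let $\Lambda$ be an unsplit local Dedekind-like ring, exceptional or not.*

(i) *Every object in the homotopy category $\mathcal K(\Lambda\text{-}\mathbf{proj})$ of unbounded complexes of finitely generated projective modules is a direct sum, finite in each degree, of string and band complexes. These complexes are indecomposable and pairwise non-isomorphic, and their multiplicities are unique.*

(ii) *The indecomposable finitely generated $\Lambda$-modules are, without repetition, the cokernels of the string and band complexes concentrated in degrees $-1$ and $0$, other than $\Lambda[1]$. Decompositions into indecomposable modules are unique.*

(iii) *Each of these modules has rank at most $2$. Those of a given finite length arise from finitely many strings and bands.*

For separable $F/k$ the modules were classified in [10], and for these (ii) only gives a new proof. The exceptional case has two consequences. As in [9], *tame* means that the finitely generated modules can be classified. Part (iii) above supplies the finiteness usually associated with this word.

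**Corollary 1.2.** *Every indecomposable commutative noetherian ring is finite-length wild or tame. There is no exception in characteristic $2$.*

**Corollary 1.3.** *Let $R$ be a noetherian local domain which is not a field. The indecomposable finitely generated $R$-modules have bounded rank if and only if $R$ is Dedekind-like, and then their ranks are at most $2$.*

We begin in §2 with the known dichotomy and with conjugations. In §3 we define string and band complexes. In §4 we prove three lemmas on filtered spaces, and in §5 we use them to construct the refined functors. In §6 we show that these functors determine a complex. In §7 we pass from local to global rings, and in §8 we prove the results stated above.

## 2. Dedekind-like rings and conjugations.

Write $\mu$ for the minimal number of generators. An artinian local ring with maximal ideal $\mathfrak n$ is:

- an *artinian triad* if $\mu(\mathfrak n)=3$ and $\mathfrak n^2=0$;
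- a *Drozd ring* if $\mu(\mathfrak n)=\mu(\mathfrak n^2)=2$, $\mathfrak n^3=0$ and $x^2=0$ for some $x\in\mathfrak n\setminus\mathfrak n^2$;
- a *Klein ring* if $\mu(\mathfrak n)=2$, $\mu(\mathfrak n^2)=1$, $\mathfrak n^3=0$ and $x^2=0$ for all $x\in\mathfrak n$.

Dedekind-like rings which need not be local are defined in [11]. We use only that they are noetherian and that their localisations at maximal ideals are Dedekind-like in the sense of §1.

**Theorem 2.1.** [9, 10, 11] *An indecomposable commutative noetherian ring either maps onto an artinian triad or a Drozd ring, and is then finite-length wild, or it is a Klein ring or a homomorphic image of a Dedekind-like ring. The finitely generated modules over Klein rings, and over non-exceptional local Dedekind-like rings, are classified.*

**Assumption 2.2.** From now on $\Gamma$ is a discrete valuation ring with uniformiser $\pi$ and residue field $F$. We fix a subfield $k$ with $[F:k]=2$, and let $\Lambda$ be its preimage in $\Gamma$. This is a noetherian local domain with maximal ideal $\mathfrak m=\pi\Gamma$. The unsplit local Dedekind-like rings are exactly the rings of this form.

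**Notation 2.3.** Fix $\theta\in F\setminus k$. If $F/k$ is separable, let $\sigma$ be its non-trivial automorphism and let $\delta=0$. Otherwise let $\sigma$ be the identity, and let $\delta$ be the derivation $\delta(\alpha+\beta\theta)=\beta$, where $\alpha,\beta\in k$.

**Definition 2.4.** A *conjugation* on an $F$-space $W$ is an additive map $s\colon W\to W$ with $s^2=1$ and
$$s(aw)=\sigma(a)\,s(w)+\delta(a)\,w\qquad(a\in F,\ w\in W).$$
In particular $s$ is $k$-linear.

**Lemma 2.5.**

(i) *Any involution $b\mapsto\bar b$ of a basis of $W$ extends uniquely to a conjugation.*

(ii) *If $V$ is the fixed space of a conjugation on $W$, then $W=V\oplus\theta V$.*

(iii) *An $F$-linear surjection commuting with conjugations is surjective on fixed spaces.*

*Proof.* (i) We must put $s(ab)=\sigma(a)\bar b+\delta(a)b$. This satisfies the displayed rule. In the inseparable case $s^2=1$ because $2=0$ and $\delta^2=0$, and in the separable case it is clear.

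(ii) Put $\theta'=\sigma(\theta)+\delta(\theta)$, so that $\theta'\ne\theta$. For $v\in V$ we have $s(\theta v)=\theta'v$, and hence $V\cap\theta V=0$. For $w\in W$ the vectors $v=w+sw$ and $v'=\theta w+s(\theta w)$ are fixed, and
$$v'-\sigma(\theta)v=(\theta+\delta(\theta)-\sigma(\theta))\,w.$$
The scalar on the right is non-zero, so $V$ spans $W$ over $F$.

(iii) If $v+\theta v'$ maps to a fixed vector, where $v,v'\in V$, then by (ii) $v$ maps to the same vector. ∎

**Example 2.6.** Let $W$ have basis $b,sb$. Then $s(Fb)=\{a\,sb+\delta(a)b\mid a\in F\}$. In the inseparable case this is not an $F$-subspace.

A complex $X$ of finitely generated free $\Lambda$-modules is *minimal* if $dX\subseteq\mathfrak mX$.

**Lemma 2.7.** *Every object of $\mathcal K(\Lambda\text{-}\mathbf{proj})$ is isomorphic to a minimal complex. A homotopy equivalence of minimal complexes is an isomorphism of complexes.*

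*Proof.* A unit entry in the matrix of $d^i$ gives a contractible summand in degrees $i$ and $i+1$. After removing finitely many of these, $d^i$ has entries in $\mathfrak m$. Do this simultaneously for all even $i$, and then for all odd $i$. For the second claim, reduce modulo $\mathfrak m$ and apply Nakayama's lemma. ∎

## 3. String and band complexes.

**Definition 3.1.** A *letter* is a pair $(i,\nu)$ of integers, called its *degree* and *exponent*. Put $(i,\nu)^*=(i+\operatorname{sgn}\nu,-\nu)$. A *diagram* is a set $\Omega$ with two involutions $\omega\mapsto\bar\omega$ and $\omega\mapsto\omega^*$, and a letter $\ell(\omega)$ at each point, such that:

(D1) $\omega$ and $\bar\omega$ have the same degree, and $\ell(\omega^*)=\ell(\omega)^*$;

(D2) $\omega^*=\omega$ whenever $\omega$ has exponent $0$;

(D3) there are finitely many points of each degree.

The involutions define an action of the infinite dihedral group $D$. The *word* of $\omega$ is the function $g\mapsto\ell(g\omega)$ on $D$. We call $\Omega$ *reduced* if distinct points have distinct words.

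Join $\omega$ to $\bar\omega$ by a *bar edge*, and to $\omega^*$ by a *star edge*, whenever the two points differ. A connected diagram is then a cycle or a (possibly infinite) path. An end $\omega$ of a path is *special* if $\bar\omega=\omega$, and *free* if $\omega^*=\omega$. A single point counts as one end of each kind.

A *band* is a connected reduced diagram which is a cycle or a path with two special ends. Any other connected reduced diagram is a *string*. Strings and bands are taken up to isomorphism of diagrams.

**Definition 3.2.** A *decoration* $A$ of $\Omega$ consists of matrices $A_\omega\in\mathrm{GL}_r(F)$, with $r\ge1$ constant on each connected component, such that $A_{\omega^*}=A_\omega^{-1}$, and $A_\omega=1$ if $\omega^*=\omega$.

Let $Y^i$ be the free $\Gamma$-module whose basis consists of the entries of rows $b_\omega=(b_{\omega,1},\dots,b_{\omega,r})$, where $\omega$ has degree $i$. If $\omega$ has exponent $\nu>0$, choose a lift $\tilde A_\omega\in\mathrm{GL}_r(\Gamma)$ of $A_\omega$ and put
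$$d\,b_\omega=\pi^\nu\, b_{\omega^*}\tilde A_\omega .$$
Otherwise put $d\,b_\omega=0$. Give $Y^i/\pi Y^i$ the conjugation with $sb_\omega=b_{\bar\omega}$, and let $P^i\subseteq Y^i$ be the preimage of its fixed space.

By Lemma 2.5(ii), a $k$-basis of the fixed space lifts to a $\Gamma$-basis of $Y^i$ which is also a $\Lambda$-basis of $P^i$. Since $dY\subseteq\pi Y=\mathfrak mP$, we obtain a minimal complex $P=P(\Omega,A)$ with $\Gamma\otimes_\Lambda P=Y$. It will follow from Lemma 5.6 and Proposition 6.3 that the choice of lifts does not matter.

**Definition 3.3.** A *string complex* is a complex $P(\Omega,A)$ where $\Omega$ is a string, $r=1$ and every $A_\omega=1$.

On each band $\Omega$ fix a point $\eta$ of positive exponent. Write $C(f)$ for the companion matrix of a monic polynomial $f$. A *band complex* is a complex $P(\Omega,A)$ where $A_\omega=1$ for $\omega\ne\eta,\eta^*$, and $A_\eta$ is one of the following, with $j\geq 1$.

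(a) If $\Omega$ is a cycle, $A_\eta=C(f^j)$, where $f\in F[T]$ is monic irreducible and $f\neq T$.

(b) If $\Omega$ is a path, either $A_\eta=I+\theta\, C(T^j)$, or $A_\eta=C(f^j)-\theta I$, where $f\in k[T]$ is monic irreducible and $f(\theta)\ne0$.

**Example 3.4.** We write a path in degrees $-1$ and $0$ by listing its exponents, with a bracket around each orbit $\{\omega,\bar\omega\}$. Negative exponents lie in degree $0$, and positive ones in degree $-1$.

The strings $[-1][1,0]$ and $[0,-1][1,0]$ have cokernels $k$ and $\Gamma$. The band $[-\nu][\nu]$ with $r=1$ gives the modules $\Lambda/\pi^\nu u\Lambda$, where $u\in\Gamma^\times$. The string $[0,-1][1,2][-2,0]$ gives a module of rank $2$ with four generators and two relations.

**Definition 3.5.** A *local system* $G$ on a diagram consists of finite-dimensional $F$-spaces $G_\omega$ and bijections $s\colon G_\omega\to G_{\bar\omega}$ and $t\colon G_\omega\to G_{\omega^*}$ with $s^2=1$ and $t^2=1$. We require that:

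- $s$ is a conjugation if $\bar\omega=\omega$, and is $\sigma$-semilinear otherwise;
- $t$ is linear, and is the identity if $\omega^*=\omega$.

Morphisms are families of $F$-linear maps commuting with $s$ and $t$.

A *frame* is a family of ordered bases $g_\omega$ of the $G_\omega$ with $sg_\omega=g_{\bar\omega}$. Frames exist by Lemma 2.5(ii). A frame defines a decoration of the support of $G$ by $tg_\omega=g_{\omega^*}A_\omega$, and this decoration determines $G$ up to isomorphism.

**Lemma 3.6.** *Local systems on a string or band decompose uniquely into indecomposables. The decorations in Definition 3.3 give each indecomposable exactly once.*

*Proof.* Bases and morphisms may be transported along edges. In transported bases, the matrix $h$ of a morphism is unchanged across a star edge and becomes $\sigma(h)$ across a bar edge. So on a string without a special end, local systems are equivalent to finite-dimensional $F$-spaces. On a string with a special end they are equivalent to finite-dimensional $k$-spaces, by Lemma 2.5(ii).

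On a cycle, transport a basis from $\eta^*$ to $\eta$, avoiding the star edge between them. Each star edge changes the degree by one, so there is an even number of star edges, and hence of bar edges. A morphism is therefore a matrix $h$ over $F$ with $hA_\eta=A'_\eta h$. We obtain the category of finite-dimensional $F[T,T^{-1}]$-modules, which gives (a).

On a path with two special ends, transport fixed bases from both ends towards the edge joining $\eta$ and $\eta^*$. A morphism is a pair $h,h'$ of matrices over $k$ with $h'A_\eta=A'_\eta h$. Write $A_\eta=B+\theta B'$ with $B,B'$ over $k$. We obtain the category of matrix pencils $(B,B')$ over $k$ for which $B+\theta B'$ is invertible. These pencils are regular, and the Weierstrass–Kronecker normal form gives (b). ∎

## 4. Filtered spaces and links.

**Definition 4.1.** Let $L$ be a totally ordered set. A *filtration* of a finite-dimensional $F$-space $W$ by $L$ is an increasing family of $F$-subspaces $W_{\le e}$, $e\in L$, such that for each $w\ne0$ there is a least $e$ with $w\in W_{\le e}$. We call this $e$ the *label* of $w$. Put
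$$W_{<e}=\sum_{e'<e}W_{\le e'},\qquad W_e=W_{\le e}/W_{<e}.$$
Vectors with distinct labels are independent, so only finitely many labels occur. Lifting bases of all the $W_e$ gives a basis of $W$, and such a basis is called *adapted*.

**Definition 4.2.** Let $W$ and $W'$ be filtered by $L$ and $L'$. A *link* is a bijection $s\colon W\to W'$ of one of two kinds:

(a) $s$ is linear or $\sigma$-semilinear;

(b) $W=W'$ as filtered spaces, and $s$ is a conjugation.

A link need not respect the filtrations. For $e\in L$ and $q\in L'$ define the $k$-subspace
$$U_{e,q}=\{w\in W_{\le e}\mid sw\in W'_{\le q}\},$$
and define $U_{<e,q}$ and $U_{e,<q}$ similarly. Let $W_{\le(e,q)}$ be the image of $U_{e,q}$ in $W_e$. The link $s^{-1}$ defines $W'_{\le(q,e)}\subseteq W'_q$ in the same way.

The next lemma shows that the difficulty in Example 2.6 disappears in $W_e$.

**Lemma 4.3.** *For fixed $e$, the subspaces $W_{\le(e,q)}$ form a filtration of $W_e$ by $L'$. Its graded pieces are*
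$$W_{(e,q)}\cong U_{e,q}/(U_{<e,q}+U_{e,<q}).\tag{4.1}$$
*The link induces bijections $W_{(e,q)}\to W'_{(q,e)}$. In case* (a) *they are linear or semilinear as $s$ is. In case* (b) *they are $\sigma$-semilinear for $e\ne q$, and conjugations for $e=q$.*

*Proof.* The sum of the $W_{\le(e,q')}$ with $q'<q$ is the image of $U_{e,<q}$. The kernel of $U_{e,q}\to W_e$ is $U_{<e,q}$. This proves (4.1) as an isomorphism of $k$-spaces. The right-hand side is carried by $s$ onto the corresponding expression for $W'_{(q,e)}$, which gives the bijections.

For $0\ne u\in W_e$, the least $q$ with $u\in W_{\le(e,q)}$ is the least label of $sw$ as $w$ runs through the lifts of $u$. It exists because only finitely many labels occur.

It remains to consider scalars, and only case (b) needs an argument. Let $a\in F$ and $w\in U_{e,q}$. Put
$$w'=\begin{cases}aw&\text{if }e\le q,\\ s(\sigma(a)\,sw)=aw+\delta(\sigma(a))\,sw&\text{if }e>q.\end{cases}$$
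In the first case $sw'=\sigma(a)sw+\delta(a)w$, and in the second $sw'=\sigma(a)sw$. In both cases $w'\in U_{e,q}$ and $w'\equiv aw$ modulo $W_{<e}$. Hence $W_{\le(e,q)}$ is an $F$-subspace.

If $e\ne q$ we also have $sw'\equiv\sigma(a)sw$ modulo $W_{<q}$, which proves semilinearity. If $e=q$, then $U_{e,e}$ is an $s$-stable $F$-subspace mapping linearly onto $W_{(e,e)}$, so $s$ induces a conjugation. ∎

**Lemma 4.4.** *Suppose a link $s$ takes an adapted basis $\mathcal B$ to an adapted basis, and in case* (b) *suppose that $s\mathcal B=\mathcal B$. Then $W_{\le(e,q)}$ is spanned by the images of those $b\in\mathcal B$ of label $e$ for which $sb$ has label at most $q$.*

*Proof.* Case (a) is clear. In case (b), the stated span lies in $W_{\le(e,q)}$ by Lemma 4.3. Conversely, let $w=\sum a_bb\in U_{e,q}$. Suppose that $b$ has label $e$ and that $sb$ has label $q'>q$. We must show that $a_b=0$.

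If $q'>e$ then $a_{sb}=0$. The coefficient of $sb$ in $sw$ is then $\sigma(a_b)+\delta(a_{sb})=\sigma(a_b)$, and it vanishes since $sw\in W_{\le q}$.

If $q'\le e$, then both $b$ and $sb$ have label greater than $q$. The coordinate projection onto their span commutes with $s$ and kills $sw$. So it kills $w$. ∎

**Lemma 4.5.** *Let $u\in W_{\le(e,q)}$ and $v\in W'_{\le(q,e)}$, and suppose their classes in $W_{(e,q)}$ and $W'_{(q,e)}$ correspond under $s$. Then there is $w\in U_{e,q}$ such that $w$ lifts $u$ and $sw$ lifts $v$. In case* (b), *if $e=q$ and $u=v$, we may take $sw=w$.*

*Proof.* Choose $w_1,w_2\in U_{e,q}$ such that $w_1$ lifts $u$ and $sw_2$ lifts $v$. By (4.1) we have $w_1-w_2=y_1+y_2$ with $y_1\in U_{<e,q}$ and $y_2\in U_{e,<q}$. Take $w=w_1-y_1=w_2+y_2$.

For the last claim, the class of $u$ in $W_{(e,e)}$ is fixed. By Lemma 2.5(iii) it lifts to a fixed vector $w_0\in U_{e,e}$. The difference between $u$ and the image of $w_0$ in $W_e$ is the image of some $y\in U_{e,<e}$. Since $sy\in W_{<e}$, the fixed vector $w=w_0+y+sy$ lifts $u$. ∎

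## 5. Functorial filtrations.

**Assumption 5.1.** In §§5–6 we fix a minimal complex $X$ and put $Y=\Gamma\otimes_\Lambda X$.

**Definition 5.2.** Let $W_i=Y^i/\pi Y^i=F\otimes_k(X^i/\mathfrak mX^i)$. Let $s_i$ be the conjugation on $W_i$ with fixed space $X^i/\mathfrak mX^i$. Note that $X^i$ is the preimage of this fixed space in $Y^i$.

Order the letters of degree $i$ by
$$(i,-1)<(i,-2)<\dots<(i,0)<\dots<(i,2)<(i,1).$$
Let $W_{\le(i,\nu)}\subseteq W_i$ be the image of the set of $y\in Y^i$ satisfying the pp formula
$$\exists y'\ (\pi^{-\nu}y=dy')\ \text{ if }\nu<0,\qquad dy=0\ \text{ if }\nu=0,\qquad \exists y'\ (dy=\pi^\nu y')\ \text{ if }\nu>0.$$

Each $\ker d^i$ is a direct summand of $Y^i$. So, by Smith normal form, $Y$ is a direct sum of stalk complexes $\Gamma$ and complexes $\pi^\nu\colon\Gamma\to\Gamma$ with $\nu>0$. The generator of a stalk complex has a label of exponent $0$. The two generators of the other kind of summand have labels $(i,\nu)$ and $(i,\nu)^*$.

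It follows that we have defined a filtration of $W_i$. It also follows that, for $e=(i,\nu)$ with $\nu>0$, the rule $y\mapsto\pi^{-\nu}dy$ induces a linear isomorphism $s_e\colon W_e\to W_{e^*}$. Put $s_{e^*}=s_e^{-1}$, and let $s_{(i,0)}$ be the identity.

**Definition 5.3.** We define sets $E_n$, for $n\geq0$, with involutions $\iota$ and maps $p\colon E_{n+1}\to E_n$ whose fibres are totally ordered. Let $E_0=\mathbb Z$ with the trivial involution. Let $E_1$ be the set of letters, with $\iota e=e^*$ and with $p$ the degree. Then put
$$E_{n+2}=\{(e,q)\in E_{n+1}^2\mid p(q)=\iota p(e)\},\qquad p(e,q)=e,\qquad\iota(e,q)=(q,e).$$
The fibre over $e$ is ordered by the second entry.

By recursion we attach to each $x\in E_n$ a space $W_x$, a filtration of $W_x$ by $p^{-1}(x)$ with graded pieces $W_e$, and a link $s_x\colon W_x\to W_{\iota x}$ with inverse $s_{\iota x}$. Definition 5.2 starts the recursion. Applying Lemma 4.3 to the links on level $n$ gives the filtrations on level $n+1$, and the spaces and maps on level $n+2$. The same lemma shows that:

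- for $n$ even, $s_x$ is a conjugation if $\iota x=x$, and is $\sigma$-semilinear otherwise;
- for $n$ odd, $s_x$ is linear, and is the identity if $\iota x=x$.

All these constructions are additive and natural in $X$.

Let $E_\infty$ be the set of sequences $z=(z_n)$ with $z_n\in E_n$ and $p(z_{n+1})=z_n$. Give $z$ the letter $z_1$. Since $p^2$ commutes with $\iota$, there are involutions of $E_\infty$ determined by
$$\bar z_n=\iota z_n\ \ (n\text{ even}),\qquad z^*_n=\iota z_n\ \ (n\text{ odd}).$$
On $E_\infty$, or on any diagram, write $\iota_n$ for the bar involution if $n$ is even, and for the star involution if $n$ is odd.

**Lemma 5.4.** *Reduced diagrams, up to isomorphism, are the same as $D$-stable subsets of $E_\infty$ satisfying* (D2) *and* (D3).

*Proof.* For a point $\omega$ of a diagram, let $\omega_0$ be its degree, let $\omega_1=\ell(\omega)$, and let
$$\omega_{n+2}=\big(\omega_{n+1},\,(\iota_n\omega)_{n+1}\big).$$
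By (D1) and induction, $\omega_n\in E_n$ and $(\iota_n\omega)_n=\iota\omega_n$. So we have a $D$-equivariant map to $E_\infty$ which preserves letters, and hence words. On a reduced diagram it is therefore injective.

The entries of any $z\in E_\infty$ satisfy the same recursion, so $z$ is determined by its word. Hence every subset as in the statement is a reduced diagram, and the map just defined is its inclusion. ∎

**Definition 5.5.** Let $z\in E_\infty$. Each $W_{z_{n+1}}$ is a subquotient of the finite-dimensional space $W_{z_n}$, so $W_{z_{n+1}}=W_{z_n}$ for large $n$. Denote the stable value by $G_z(X)$. We call the additive functors $G_z$ the *refined functors*.

Once both source and target are stable, $s_{z_n}$ and $s_{z_{n+2}}$ are the same map. The even and odd levels therefore give natural bijections
$$s\colon G_z(X)\to G_{\bar z}(X),\qquad t\colon G_z(X)\to G_{z^*}(X).$$
Put $\Omega(X)=\{z\in E_\infty\mid G_z(X)\ne0\}$.

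**Lemma 5.6.** *Let $X=P(\Omega,A)$ with $\Omega$ reduced. Then $\Omega(X)=\Omega$, and the images of the $b_\omega$ form a frame of $G(X)$ with decoration $A$.*

*Proof.* We claim the following for each $x\in E_n$. The images of the $b_\omega$ with $\omega_n=x$ form an adapted basis of $W_x$, in which the entries of $b_\omega$ have label $\omega_{n+1}$. Moreover $s_xb_\omega=b_{\bar\omega}$ for even $n$, and $s_xb_\omega=b_{\omega^*}A_\omega$ for odd $n$.

Definitions 3.2 and 5.2 give the claim on level $0$, and give the bases and maps on level $1$. Assume the claim on level $n$, and apply Lemma 4.4 to $s_x$. For odd $n$ we use the adapted basis of $W_{\iota x}$ formed by the rows $b_{\omega^*}A_\omega$. The lemma shows that the bases on level $n+1$ are adapted, with labels $(\omega_{n+1},(\iota_n\omega)_{n+1})=\omega_{n+2}$. This gives the bases on level $n+2$, and the maps there are induced by those on level $n$. The claim follows by induction.

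Now let $z\in E_\infty$. By (D3) and Lemma 5.4, for large $n$ no point $\omega\ne z$ of $\Omega$ has $\omega_n=z_n$. The result follows. ∎

## 6. Covering and lifting properties.

**Lemma 6.1.** *For each $i$ there is $N(i)$ with the following property. For $n\ge N(i)$, the map $z\mapsto z_n$ is a bijection from the points of $\Omega(X)$ of degree $i$ to the elements $x\in E_n$ over $i$ with $W_x\neq0$, and $W_{z_n}=G_z(X)$ for these $z$.*

*Moreover $\Omega(X)$ is a reduced diagram, $G(X)$ is a local system on it, and $\Omega(X)$ is empty only if $X=0$.*

*Proof.* On every level, the dimensions of the $W_x$ over $i$ add up to $\dim_FW_i$. So the number of non-zero ones is non-decreasing and bounded. Once it is constant, each of them has exactly one non-zero graded piece. This gives $N(i)$, condition (D3) and the last assertion.

The bijections $s$ and $t$ show that $\Omega(X)$ is $D$-stable. If a link is the identity of a filtered space, then $W_{(e,q)}=0$ for $e\ne q$, by (4.1). So if $z\in\Omega(X)$ has exponent $0$, induction gives $\iota z_n=z_n$ for all odd $n$. This is (D2). The conditions on $s$ and $t$ follow from Definition 5.3. ∎

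We now lift a frame through all the levels. As in [2], it is enough to deal with finite parts of words.

**Lemma 6.2.** *Let $g$ be a frame of $G(X)$ with decoration $A$. There are rows $b^n_\omega$ of vectors in $W_{\omega_n}$, for $\omega\in\Omega(X)$ and $n\ge0$, such that:*

(L1) *$b^n_\omega$ has entries in $W_{\le\omega_{n+1}}$ and lifts $b^{n+1}_\omega$;*

(L2) *$s_{\omega_n}b^n_\omega=b^n_{\bar\omega}$ for even $n$, and $s_{\omega_n}b^n_\omega=b^n_{\omega^*}A_\omega$ for odd $n$;*

(L3) *$b^n_\omega=g_\omega$ for $n\ge N(\omega_0)$.*

*The entries of the $b^0_\omega$ with $\omega$ of degree $i$ then form an adapted basis of $W_i$.*

*Proof.* These conditions form a system of linear equations over $k$, each involving finitely many unknowns. Such a system is solvable if all its finite subsystems are. So it suffices to satisfy the conditions which involve only points in a given finite set $\Omega'\subseteq\Omega(X)$.

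Choose $N$ with $N\ge N(\omega_0)$ for all $\omega\in\Omega'$, and put $b^n_\omega=g_\omega$ for $n\ge N$. We continue by descending induction on $n$. Condition (L3) will follow from (L1).

Let $\omega\in\Omega'$ and $\omega'=\iota_n\omega$. If $\omega'\notin\Omega'$, or if $n$ is odd and $\omega'=\omega$, take any lift of $b^{n+1}_\omega$. Otherwise put $e=\omega_{n+1}$ and $q=\omega'_{n+1}$, so that $\omega_{n+2}=(e,q)$. Put
$$u=b^{n+1}_\omega,\qquad v=\begin{cases}b^{n+1}_{\omega'}&n\text{ even},\\ b^{n+1}_{\omega'}A_\omega&n\text{ odd}.\end{cases}$$
By (L1) on level $n+1$, these rows have entries in $W_{\le(e,q)}$ and $W_{\le(q,e)}$. By (L2) on level $n+2$, their classes correspond under $s_{\omega_n}$.

Apply Lemma 4.5 to each entry. It gives a lift $b^n_\omega$ of $u$ such that $s_{\omega_n}b^n_\omega$ lifts $v$. If $\omega'\ne\omega$, define $b^n_{\omega'}$ by (L2). If $\omega'=\omega$, use the last part of Lemma 4.5 to choose $b^n_\omega$ fixed. Doing this once for each pair $\{\omega,\omega'\}$ completes the induction.

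For the final assertion, let $x\in E_n$ lie over $i$. The $b^n_\omega$ with $\omega_n=x$ form an adapted basis of $W_x$ when $n\ge N(i)$, by Lemma 6.1. By (L1) and descending induction, they do so for all $n$. ∎

**Proposition 6.3.** *Let $g$ be a frame of $G(X)$ with decoration $A$. For any choice of lifts $\tilde A_\omega$ there is an isomorphism $P(\Omega(X),A)\to X$ taking the frame of Lemma 5.6 to $g$.*

*Proof.* Take $b^n_\omega$ as in Lemma 6.2. We lift each $b^0_\omega$ to a row $b_\omega$ in $Y$. If $\omega$ has exponent $0$, choose a lift with $db_\omega=0$.

Suppose $\omega$ has exponent $\nu>0$. Choose a lift $y$ of $b^0_\omega$ with $dy\in\pi^\nu Y$. By (L1) and (L2), the reduction of $\pi^{-\nu}dy$ differs from $b^0_{\omega^*}A_\omega$ by a row with entries in $W_{<\ell(\omega^*)}$. This difference is the reduction of $\pi^{1-\nu}dy'$ for some $y'$ with $dy'\in\pi^{\nu-1}Y$. (For $\nu=1$ the difference is zero, and we take $y'=0$.) Put
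$$b_\omega=y-\pi y',\qquad b_{\omega^*}=\pi^{-\nu}(db_\omega)\tilde A_\omega^{-1}.$$
These rows lift $b^0_\omega$ and $b^0_{\omega^*}$, and $db_{\omega^*}=0$ since $Y$ is torsion-free.

By Nakayama's lemma the $b_\omega$ give a $\Gamma$-basis of each $Y^i$. In this basis the differential, and the conjugation on $Y^i/\pi Y^i$, are those of Definition 3.2. Since $X^i$ is the preimage of the fixed space, we have identified $X$ with $P(\Omega(X),A)$. The statement about frames follows from (L1) and (L3). ∎

## 7. From local to global rings.

Klingler and Levy [11] assemble global modules from local ones using class groups. To be independent of their hypotheses, we prove what we need by the classical argument of strong approximation.

**Assumption 7.1.** In §7, $R$ is a reduced commutative noetherian ring whose maximal ideals $\mathfrak p$ all have height one. This includes all Dedekind-like rings.

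**Notation 7.2.** Let $S$ be the set of non-zero-divisors of $R$, and write $Q=S^{-1}R=\prod_jQ_j$ as a finite product of fields. Put $Q_{\mathfrak p}=S^{-1}R_{\mathfrak p}$, $\tilde R=\prod_{\mathfrak p}R_{\mathfrak p}$ and $\mathbb A=S^{-1}\tilde R=\prod_j\mathbb A_j$. Each $c\in S$ lies in finitely many $\mathfrak p$, and
$$\tilde R[c^{-1}]=\prod_{c\notin\mathfrak p}R_{\mathfrak p}\times\prod_{c\in\mathfrak p}Q_{\mathfrak p}.\tag{7.1}$$
In particular $\mathbb A\subseteq\prod_{\mathfrak p}Q_{\mathfrak p}$.

Fix a tuple $\rho=(\rho_j)$ of non-negative integers. An $R_{\mathfrak p}$-module $M$ has *rank* $\rho$ if $Q_j\otimes M$ has dimension $\rho_j$ for each factor $Q_j$ of $Q_{\mathfrak p}$. Let $Q_\rho$ and $\mathbb A_\rho$ be the products of the factors with $\rho_j>0$. Write $\Delta(M)$ for the group of determinants, taken over these factors, of the automorphisms of $M$.

**Proposition 7.3.** *For each $\mathfrak p$ let $M(\mathfrak p)$ be a finitely generated $R_{\mathfrak p}$-module of rank $\rho$. There is a finitely generated $R$-module with these localisations if and only if almost all the $M(\mathfrak p)$ are free. The isomorphism classes of such modules are then in bijection with*
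$$\mathbb A_\rho^\times\Big/\Big(Q_\rho^\times\cdot\prod_{\mathfrak p}\Delta(M(\mathfrak p))\Big).$$

*Proof.* If $M$ is finitely generated then $M[c^{-1}]$ is projective for some $c\in S$, so the condition is necessary. Assume it holds. Then $\tilde M=\prod M(\mathfrak p)$ is a finitely presented $\tilde R$-module.

The algebra $\tilde R$ is faithfully flat over $R$, and $R/cR=\tilde R/c\tilde R$ for $c\in S$. By formal gluing [14], $R$-modules are therefore equivalent to triples consisting of an $R[c^{-1}]$-module, an $\tilde R$-module, and an isomorphism between the induced $\tilde R[c^{-1}]$-modules. Restrict to finitely presented modules and pass to the limit over $c$. We find that finitely generated $R$-modules are equivalent to such triples of finitely presented modules over $Q$, $\tilde R$ and $\mathbb A$. The $\tilde R$-module attached to $M$ is $\prod M_{\mathfrak p}$.

Let $V=\bigoplus Q_j^{\rho_j}$. Choose $c$ so that $R[c^{-1}]$ is a product of domains and $M(\mathfrak p)$ is free whenever $c\notin\mathfrak p$. By (7.1) there is an isomorphism $\mathbb A\otimes\tilde M\cong\mathbb A\otimes V$, so a module $M$ as required exists. All such modules are classified by the double cosets
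$$\mathbf G(Q)\backslash\mathbf G(\mathbb A)/K,$$
where $\mathbf G(\mathbb A)=\prod_j\mathrm{GL}_{\rho_j}(\mathbb A_j)$ and $K$ is the image of $\operatorname{Aut}\tilde M=\prod\operatorname{Aut}M(\mathfrak p)$. Let $\mathbf H\subseteq\mathbf G$ be the product of the special linear groups.

The subgroups $c'\tilde R$, for $c'\in S$, define a ring topology on $\mathbb A$ in which $Q$ is dense. By (7.1), each $\mathbb A_j$ is a directed union of products of local rings. Over a local ring, a matrix of determinant one is a product of a number of elementary matrices bounded in terms of its size. Hence $\mathbf H(\mathbb A)$ is generated by elementary matrices, and $\mathbf H(Q)$ is dense in it.

We next show that $K\cap\mathbf H(\mathbb A)$ is open in $\mathbf H(\mathbb A)$. The image of $\operatorname{End}\tilde M=\tilde R\otimes\operatorname{End}M$ is an $\tilde R$-submodule spanning $\operatorname{End}(\mathbb A\otimes V)$ over $\mathbb A$, so it is open. Suppose $\varphi\in\operatorname{End}\tilde M$ and $1+c\varphi$ maps into $\mathbf H(\mathbb A)$. It is invertible at each $\mathfrak p$ containing $c$, by Nakayama's lemma. At the other $\mathfrak p$ it is an endomorphism of a free module with determinant one. So its image lies in $K$, as required.

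For any $g\in\mathbf G(\mathbb A)$, density and openness now give $\mathbf H(\mathbb A)\subseteq\mathbf H(Q)\,gKg^{-1}$. Thus $\mathbf H(\mathbb A)g\subseteq\mathbf G(Q)gK$, and the determinant induces the stated bijection. ∎

## 8. Completing the proofs of the main results.

*Proof of Theorem 1.1.* (i) By Lemma 2.7 we may work with minimal complexes and isomorphisms of complexes. Let $X$ be minimal. By Lemma 6.1, each component of $\Omega(X)$ is a string or a band. By Lemma 3.6, $G(X)$ has a frame whose decoration is block diagonal, with blocks as in Definition 3.3. Apply Proposition 6.3 with block diagonal lifts. It shows that $X$ is a direct sum of string and band complexes.

By Lemmas 5.4, 5.6 and 3.6, the functor $G$ takes the string and band complexes to pairwise non-isomorphic indecomposable local systems. It commutes with direct sums which are finite in each degree, and it kills no non-zero minimal complex. So these complexes are indecomposable and pairwise non-isomorphic, and their multiplicities in $X$ can be read from $G(X)$.

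(ii) A finitely generated module has a minimal free presentation, unique up to isomorphism and compatible with direct sums. Any minimal complex in degrees $-1$ and $0$ is the direct sum of the minimal presentation of its cokernel and copies of $\Lambda[1]$. So (ii) follows from (i).

(iii) Let $M$ be the cokernel of a complex $P(\Omega,A)$ as in (ii). Then $\Gamma\otimes M$ has a summand $(\Gamma/\pi^\nu\Gamma)^r$ for each point with letter $(0,-\nu)$, where $\nu>0$, and a summand $\Gamma^r$ for each point with letter $(0,0)$. These summands exhaust it. Points with letter $(0,0)$ are free ends. Bands have none, and strings have at most two and have $r=1$. So $M$ has rank at most $2$.

Suppose $M$ has length $l$. Then $\Omega$ has at most $l$ points of degree $0$. Since $\dim_k\mathfrak m/\mathfrak m^2=2$, it has at most $\dim_k\operatorname{Tor}_1^\Lambda(k,M)\le2l$ points of degree $-1$. Since $\mathfrak m^lM=0$, its exponents lie between $-l$ and $l$. There are finitely many such diagrams. ∎

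We can also compute the groups in Proposition 7.3 at every unsplit maximal ideal.

**Proposition 8.1.** *Let $M$ be a finitely generated $\Lambda$-module of positive rank. Then $\Delta(M)$ is the preimage in $\Gamma^\times$ of:*

- *$F^\times$, if $M$ has an indecomposable summand of rank one whose string has no special end;*
- *$k^\times$, if there is no such summand but $M$ has an indecomposable summand of rank one;*
- *$\{a\sigma(a)\mid a\in F^\times\}$, otherwise.*

*Proof.* Automorphisms of $M$ act on the free $\Gamma$-module $L=(\Gamma\otimes M)/\text{torsion}$, so $\Delta(M)\subseteq\Gamma^\times$. Choose $x\in M$ and a linear form $\varphi$ on $L$ with $\varphi(x)=1$. For $a\in\mathfrak m$, the map $y\mapsto y+a\varphi(y)x$ is an automorphism of $M$ with determinant $1+a$. So it suffices to find the image of $\Delta(M)$ in $F^\times$.

Let $X$ be the minimal presentation of $M$. Every automorphism of $M$ lifts to one of $X$, and $L/\pi L=W_{(0,0)}$. Passing repeatedly to graded pieces shows that the determinant on $W_{(0,0)}$ is the product of the determinants on the $G_\omega(X)$ with $\ell(\omega)=(0,0)$. An automorphism of $G(X)$ takes a frame to a frame with the same decoration. By Proposition 6.3 it is therefore induced by an automorphism of $X$.

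On a string, such an automorphism is given by an arbitrary invertible matrix $h$. The entries of $h$ lie in $k$ if there is a special end, and in $F$ otherwise. This gives the contributions $k^\times$ and $F^\times$ in rank one. In rank two, both ends are free of degree $0$. There is then an even number of star edges and an odd number of bar edges, so the contribution is $\det h\cdot\sigma(\det h)$, which lies in $k^\times$. ∎

*Proof of Corollary 1.2.* By Theorem 2.1 we need only consider homomorphic images of a Dedekind-like ring $R$. Their modules are $R$-modules, so it suffices to treat $R$. The modules over each localisation of $R$ are classified by Theorem 2.1 if it is not exceptional, and by Theorem 1.1 if it is. Proposition 7.3 determines which families of local modules occur, and lists the $R$-modules belonging to each family. The local groups it requires at exceptional maximal ideals are given by Proposition 8.1. ∎

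*Proof of Corollary 1.3.* Hassler, Karr, Klingler and Wiegand [8] proved the following. If a noetherian local ring of positive dimension is not a homomorphic image of a local Dedekind-like ring, then it has indecomposable finitely generated modules which are free of any prescribed rank at its minimal primes.

A domain of positive dimension which is a proper homomorphic image of a local Dedekind-like ring is one of the two factors of its normalisation. It is thus a discrete valuation ring, and so is itself Dedekind-like. Hence bounded rank forces $R$ to be Dedekind-like.

Conversely, for non-exceptional Dedekind-like rings the bound $2$ follows from the classification in [10, 11], as recorded in [8]. For exceptional rings it is Theorem 1.1(iii). ∎

**Remark 8.2.** Determinants multiply under direct sums, so the proof of Proposition 7.3 also describes how global isomorphism classes add. We have not re-examined the finer results of [11] on direct-sum behaviour over non-local rings.
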